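\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\Con}{\mathtt{Con}(n)}
\newcommand{\SL}{\mathtt{SL}}
\newcommand{\Sym}{\mathtt{Sym}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Conic Compactifications of $\mathcal{M}_{0,n}$ from Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giansiracusa and Simpson that $\Mbar_{0,n}$ contracts birationally, by way of a Hassett space, onto the GIT quotients of the space of $n$-pointed conics. Each conic that arises is shown to be semistable by writing down an invariant, a tableau with three rows, that does not vanish on it. This replaces the Hilbert-Mumford analysis, the chamber decomposition, and variation of GIT. The same invariants prove birationality, and we determine exactly the boundary weights at which birationality fails.
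\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Building on Simpson's thesis \cite{Simp}, Giansiracusa and Simpson \cite{GS} compactified $\M_{0,n}$ by embedding each pointed curve as a plane conic and taking a GIT quotient. Their main theorem is that $\Mbar_{0,n}$ maps onto these quotients. The purpose of this paper is to prove that theorem directly from the definition of semistability.

We work over $\CC$ with $n\ge3$. Let $\Con\subset\PP^5\times(\PP^2)^n$ be the space of tuples $(Q,p_1,\ldots,p_n)$, where $Q$ is a symmetric bilinear form and $Q(p_i,p_i)=0$ for all $i$. A linearization for the action of $\SL_3$ gives a weight $\gamma$ to the conic and a weight $c_i$ to the point $p_i$. Throughout, $w=(\gamma,\vec c\,)$ is a point of the hypersimplex
\[\Delta(3,n+1)=\{(\gamma,c_1,\ldots,c_n)\in\mathbb{Q}^{n+1}\cap[0,1]^{n+1}~|~\gamma+c_1+\cdots+c_n=3\}\]
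with $c_1,\ldots,c_n>0$. The corresponding quotient is the projective variety
\[Y=\Con\quotient_w\SL_3=\mathtt{Proj}\bigoplus_N R_N,\qquad R_N=H^0(\Con,\OO(Nw))^{\SL_3},\]
where $N\ge0$ runs over the integers for which $Nw$ is integral. A pointed conic is \emph{semistable} if an element of some $R_N$ with $N>0$ does not vanish on it. The quotient morphism $q:\Con^{ss}\to Y$ is dominant and constant on orbits. All of this applies also when $\gamma=0$, where $\OO(Nw)$ is only globally generated.

The point weights determine a second compactification. If $\gamma<1$, so that $\sum c_i>2$, then Hassett's space $\Mbar_{0,\vec c}$ is a smooth projective variety with a universal family. It parametrizes nodal curves of genus zero, marked at smooth points, in which each point carries weight at most $1$ and each component with $\delta$ nodes carries weight greater than $2-\delta$. The identity of $\M_{0,n}$ extends to a morphism $\rho:\Mbar_{0,n}\to\Mbar_{0,\vec c}$ (\cite{Hass}, Theorems 2.1 and 4.1). If $\gamma=1$ then, as in \cite{GS}, the symbol $\Mbar_{0,\vec c}$ denotes $(\PP^1)^n\quotient_{\vec c}\,\SL_2$. This is the categorical quotient of the space of configurations with weight at most $1$ at each point, and $\rho$ is Kapranov's morphism \cite{Kapr} (see Remark \ref{rem:kapranov}).

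Call $w$ \emph{degenerate} if $n\ge4$ and at least two entries of $w$ are integers, or if $n=4$ and $\gamma=0$. Such weights lie on the boundary of the hypersimplex.

\begin{theorem}[cf.\ \cite{GS}, Theorem 1.4]\label{thm:main}
Let $w=(\gamma,\vec c\,)\in\Delta(3,n+1)$ with $c_1,\ldots,c_n>0$.
\begin{enumerate}
\item There is a surjective morphism
\[\varphi:\Mbar_{0,n}\xrightarrow{~\rho~}\Mbar_{0,\vec c}\longrightarrow Y\]
taking each nonsingular pointed curve to the class of its Veronese image.
\item If $w$ is not degenerate, then $\varphi$ is a birational contraction: it is birational and $\varphi_*\OO=\OO_Y$.
\item If $w$ is degenerate, then $\dim Y<n-3$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{GS} asserts birationality without excluding the degenerate weights. Part (3) shows that they have to be excluded, so parts (1) and (2) give that statement in every case in which it is true. For instance, $Y$ is a point when $w=(\frac13,1,1,\frac13,\frac13)$. The failure caused by two points of weight $1$ was noted in \cite{GJM}, \S2.4.
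\end{remark}

The idea is to regard the conic as one more marked point, with index $0$. The invariants $\det(p_i,p_j,p_k)$ and $Q(p_i,p_k)$ then have as their multidegrees exactly the vertices of $\Delta(3,n+1)$. List the indices along the conic, with $0$ placed at the node if there is one, repeat each in proportion to its weight, and cut the list into three equal rows. The columns specify a product of these invariants, and for every conic we need this product is nonzero.

The proof in \cite{GS} first classifies semistable conics by a case analysis with the Hilbert-Mumford criterion, then finds the GIT walls, and then uses variation of GIT to reduce to an open chamber. Two later proofs cover rational normal curves of any degree. Giansiracusa \cite{Gian} treats $\gamma=0$ by identifying $\Mbar_{0,n}$ with a Chow quotient. Giansiracusa, Jensen and Moon \cite{GJM} use the numerical criterion and a quotient of a Kontsevich space, and their proof that nonsingular curves are stable takes \cite{GS} as the base of an induction. For conics, Proposition \ref{prop:tableau} below makes these tools unnecessary, and it applies to walls and chambers alike.

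We keep from \cite{GS} the idea of mapping a Hassett-stable curve to the plane by its anticanonical bundle, and we reprove what is needed about that map. Tableau invariants of point configurations are classical \cite{DO}; they were applied to the quotients with $\gamma=0$ in \cite{BG}. Filling rows consecutively is McNaughton's wrap-around rule from scheduling theory \cite{McN}, and Fedorchuk \cite{Fed} also orders marked points along a curve in order to build nonvanishing sections. What we add is the tableau in which the conic is itself an entry, and its use for both semistability and birationality.

Section \ref{sec:tableau} constructs the tableau. Sections \ref{sec:morphism} and \ref{sec:birational} prove parts (1) and (2) of Theorem \ref{thm:main}, and the last section treats the remaining weights.

\section{Tableaux and semistability of conics}\label{sec:tableau}

This section contains all the stability analysis that we need. Put $c_0=\gamma$. For distinct $i,j,k\in\{1,\ldots,n\}$ define the \emph{brackets}
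\[[ijk]=\det(p_i,p_j,p_k),\qquad [0ik]=Q(p_i,p_k).\]
Up to sign there is one bracket for each three-element subset of $\{0,\ldots,n\}$. It is $\SL_3$-invariant, and it has degree $1$ in the factors of $\PP^5\times(\PP^2)^n$ indexed by the subset and degree $0$ in the others.

\begin{definition}
An $n$-pointed chain of $\PP^1$s is \emph{balanced} if each smooth point carries weight at most $1$, and each end component carries weight at least $1$ away from the nodes. Marked points may lie at nodes.
\end{definition}

A reduced conic is a chain of length one or two. For a chain of length one the second condition is automatic, since the total weight is $3-\gamma\ge2$.

\begin{proposition}\label{prop:tableau}
Let $C$ be a balanced reduced conic and let $N$ be a positive integer with $Nw$ integral. Then some product of brackets of multidegree $Nw$ is nonzero at $C$. In particular, $C$ is semistable.
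\end{proposition}

\begin{proof}
Partition $\{0,\ldots,n\}$ into blocks. The indices lying at any one smooth point of $C$ form a block. The remaining block $B_0$ consists of $0$ together with the indices at the node, if there is a node. Every block has weight at most $1$: for $B_0$, the weight is $\gamma$ if $C$ is nonsingular, and at most $3-1-1$ if $C$ is nodal.

If $C$ is nonsingular, order the blocks arbitrarily. If $C$ is a pair of lines $\ell\cup\ell'$, put the blocks on $\ell$ first, then $B_0$, then the blocks on $\ell'$. Going through the blocks in order, write down each index $i$ exactly $Nc_i$ times, and enter the resulting $3N$ symbols row by row in a $3\times N$ array (see Figure \ref{fig:tableau}). A block fills at most $N$ consecutive places, so the entries of a column belong to three different blocks. Each column therefore defines a bracket, and the product of these brackets has multidegree $Nw$.

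Each column has two entries $i,k\ne0$ such that $p_i$ and $p_k$ span a line not contained in $C$. If $C$ is nonsingular, take any two nonzero entries. If $C$ is nodal, take the top and bottom entries: since $C$ is balanced, the whole top row lies on $\ell\setminus\ell'$ and the whole bottom row lies on $\ell'\setminus\ell$. On this line the equation of $C$ is
\[Q(sp_i+tp_k,\,sp_i+tp_k)=2st\,Q(p_i,p_k).\]
Hence $Q(p_i,p_k)\ne0$, and the line meets $C$ only at $p_i$ and $p_k$. Let $j$ be the third entry of the column. If $j=0$, the bracket is $Q(p_i,p_k)\neq0$. Otherwise $p_j$ is a third point of $C$, so it lies off the line and $[ijk]\ne0$.
\end{proof}

\begin{figure}[ht]
\[\begin{array}{|c|c|c|c|c|c|c|c|}\hline
1&1&1&1&1&2&2&2\\\hline
2&2&\mathbf{0}&\mathbf{5}&\mathbf{5}&\mathbf{6}&3&3\\\hline
3&3&3&4&4&4&4&4\\\hline
\end{array}
\qquad\longmapsto\qquad [123]^2\,[013]\,[145]^2\,[246]\,[234]^2\]
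\caption{The tableau for the nodal conic of \cite{GS}, \S5.1. Here $w=\frac18(1,5,5,5,5,2,1)$, with $p_1,p_2$ on $\ell$, with $p_3,p_4$ on $\ell'$, and with $p_5,p_6$ at the node. The block $B_0$ is in bold.}
\label{fig:tableau}
\end{figure}

\section{From weighted curves to conics}\label{sec:morphism}

We now prove Theorem \ref{thm:main}(1). First note that $\Con$ is an integral scheme. Indeed, it is the $n$-fold fiber power of the universal conic, so it is flat over $\PP^5$ with geometrically integral generic fiber.

A chain $C$ of $\PP^1$s has a map $\kappa:C\to\PP^2$ onto a reduced conic (cf.\ \cite{GS}, Proposition 4.4). If $C=\PP^1$, it is the Veronese embedding. Otherwise it takes the end components isomorphically to two distinct lines, and it takes all nodes and inner components to the point where these lines meet. The smooth points of $\kappa(C)$ correspond exactly to the smooth points of $C$ on its end components. So if $C$ is balanced then $\kappa(C)$ is balanced, and hence semistable by Proposition \ref{prop:tableau}.

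\begin{lemma}\label{lem:family}
The pointed conic $\kappa(C)$ is determined by the pointed chain $C$ up to projective equivalence. If $\pi:\mathcal{C}\to S$ is a flat projective family of balanced $n$-pointed chains over a variety, then $s\mapsto q(\kappa(\mathcal{C}_s))$ is a morphism $S\to Y$.
\end{lemma}

\begin{proof}
We have $\kappa^*\OO(1)\cong\omega_C^{-1}$, since the two bundles have the same degree on each component. Positive powers of $\omega_C$ have no nonzero sections, because their degrees are negative on the end components and zero on the others. Serre duality and Riemann-Roch thus give $h^1(\omega_C^{-m})=0$ and $h^0(\omega_C^{-m})=2m+1$ for $m\ge1$. As $\kappa(C)$ spans the plane, $\kappa$ is given by the complete linear system $|\omega_C^{-1}|$. This proves the first claim. Moreover, the kernel of $\Sym^2H^0(\omega_C^{-1})\to H^0(\omega_C^{-2})$ is spanned by the equation of $\kappa(C)$. The two spaces have dimensions $6$ and $5$, so this map is onto.

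By cohomology and base change (\cite{Hart}, III.12.11), $E=\pi_*\omega_\pi^{-1}$ and $\pi_*\omega_\pi^{-2}$ are vector bundles whose fibers are these spaces of sections. The kernel of $\Sym^2E\to\pi_*\omega_\pi^{-2}$ is therefore a line subbundle. Choose a basis of $E$ over an open set $U\subset S$. The line subbundle gives a morphism $U\to\PP^5$, and evaluating the basis along the marked sections gives $n$ morphisms $U\to\PP^2$. Together they form a morphism $U\to\Con^{ss}$ that sends $s$ to a conic projectively equivalent to $\kappa(\mathcal{C}_s)$. Its composite with $q$ is the restriction of the stated map to $U$, and such sets $U$ cover $S$.
\end{proof}

Suppose $\gamma<1$. On a curve parametrized by $\Mbar_{0,\vec c}$, each component with a single node carries weight greater than $1$. The total weight is at most $3$, so there are at most two such components, and the curve is a balanced chain. Lemma \ref{lem:family}, applied to the universal family, gives a morphism $\Mbar_{0,\vec c}\to Y$.

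Suppose $\gamma=1$. Apply the lemma to $S\times\PP^1\to S$, where $S\subset(\PP^1)^n$ is the set of configurations with weight at most $1$ at each point. The resulting morphism is $\SL_2$-invariant, so it descends to a morphism $\Mbar_{0,\vec c}\to Y$.

In both cases let $\varphi$ be the composite with $\rho$. Its image is closed, and it contains the classes of all nonsingular conics with distinct marked points. These conics are dense in $\Con$, so $\varphi$ is surjective. This proves Theorem \ref{thm:main}(1).

\begin{remark}\label{rem:kapranov}
For completeness we recall a standard construction of $\rho$ when $\gamma=1$. Given $[C]\in\Mbar_{0,n}$, direct each edge of the dual tree toward a side of weight at least $1$, and let $D\subset C$ be a sink. The total weight is $2$, so collapsing $C$ onto $D$ gives a configuration in $S$. Choose three marked points with distinct images on $D$ and place them at $0,1,\infty$. The cross-ratios $\Mbar_{0,n}\to\Mbar_{0,4}=\PP^1$ of the other points with these three define a morphism $\Mbar_{0,n}\to(\PP^1)^n$ taking $[C]$ to that configuration. Near $[C]$ it induces a morphism to $(\PP^1)^n\quotient_{\vec c}\,\SL_2$. These local morphisms agree on $\M_{0,n}$, so they glue.
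\end{remark}

\section{Cross-ratios and birationality}\label{sec:birational}

To prove Theorem \ref{thm:main}(2) we express coordinates on $\M_{0,n}$ as ratios of invariants. Write a point of $\M_{0,n}$ as $(\infty,u_2,\ldots,u_n)$ with $u_2=0$ and $u_3=1$. Its Veronese image is
\begin{equation}\label{eq:slice}
xz=y^2,\qquad p_1=(0,0,1),\qquad p_i=(1,u_i,u_i^2)\quad(i\ge2).
\end{equation}
Taking $Q=xz'+zx'-2yy'$, we find for distinct $i,j,k\ge2$ that
\begin{gather*}
[01i]=1,\qquad [1ij]=u_j-u_i,\qquad [0ij]=(u_j-u_i)^2,\\
[ijk]=(u_j-u_i)(u_k-u_i)(u_k-u_j).
\end{gather*}
Let $K=\varphi^*\CC(Y)\subset\CC(u_4,\ldots,u_n)$. Call a bracket \emph{admissible} if it contains every index of weight $1$ and no index of weight $0$.

\begin{lemma}\label{lem:ratio}
If $A,B$ are admissible brackets and $A',B'$ are brackets such that $A'B'$ and $AB$ have the same multidegree, then $A'B'/AB\in K$.
\end{lemma}

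\begin{proof}
Take $N$ large with $Nw$ integral, and put $w'=(Nw-\deg AB)/(N-2)$. By admissibility the entries of $w$ equal to $0$ or $1$ are unchanged in $w'$, and the others stay strictly between $0$ and $1$. So $w'\in\Delta(3,n+1)$, and the conics (\ref{eq:slice}) are balanced for $w'$. Proposition \ref{prop:tableau} gives a nonzero product of brackets $f$ of multidegree $(N-2)w'$. Then $fA'B'$ and $fAB$ both lie in $R_N$, so their ratio is a rational function on $Y$.
\end{proof}

Assume $w$ is not degenerate. We show that $u_k\in K$ for $4\le k\le n$. There are three cases, and in each the brackets in the denominators are admissible.
\begin{itemize}
\item If $0<\gamma<1$, we may renumber the points so that $c_2,\ldots,c_n<1$. Then
\[u_k=\frac{[12k][013]}{[123][01k]}\in K.\]
\item If $\gamma=0$, then $c_1,\ldots,c_n<1$ and $n\ge5$. For any $j\ge4$ other than $k$,
\[u_k=\frac{[2kj][13j]}{[23j][1kj]}\in K.\]
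\item If $\gamma=1$, then $c_1,\ldots,c_n<1$, and
\[2u_k-1=u_k^2-(u_k-1)^2=\frac{[02k][013]-[03k][012]}{[023][01k]}\in K.\]
\end{itemize}
Thus $K$ is the whole function field, and $\varphi$ is birational.

The equality $\varphi_*\OO=\OO_Y$ follows once we know that $Y$ is normal. The variety $\Con$ has dimension $n+5$, so it is a complete intersection in $\PP^5\times(\PP^2)^n$. It is smooth over $\PP^5$ except where some $p_i$ is a singular point of the conic. That locus has dimension $n+3$ over the nodal conics and $n+2$ over the double lines. By Serre's criterion $\Con$ is normal, and hence so is its quotient $Y$. This proves Theorem \ref{thm:main}(2).

\section{Degenerate weights and further linearizations}

We finish by showing that Theorem \ref{thm:main}(2) is sharp, and by extending the construction beyond the hypersimplex.

\subsection{Degenerate weights}

Here we prove Theorem \ref{thm:main}(3). Since $\varphi$ is surjective, it suffices to show that its fibers on $\M_{0,n}$ have positive dimension. We use two observations. First, a balanced conic in the orbit closure of another has the same image in $Y$, because both are semistable and $q$ is continuous. Second, if $\gamma=0$ then $q$ depends only on the marked points, because the conics through given points form a projective space on which $\OO(Nw)$ is trivial.

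If $n=4$ and $\gamma=0$, then $Y$ is a point, since all quadruples in general position are projectively equivalent. For any other degenerate weight we may assume that $c_1=1$, and that $c_2=1$, $\gamma=1$, or $\gamma=0$. Applying $\mathrm{diag}(1,1,t)$ to (\ref{eq:slice}) and letting $t\to0$ gives the balanced conic
\[xz=0,\qquad p_1=(0,0,1),\qquad p_i=(1,u_i,0)\quad(i\ge2).\]
\begin{itemize}
\item If $c_2=1$, take a further limit under $\mathrm{diag}(t,1,1)$. This fixes $p_1,p_2$ and moves the other points to the node. The limit is balanced and independent of the $u_i$, so $Y$ is a point.
\item If $\gamma=1$, use $\mathrm{diag}(1,t,1)$ instead. This moves $p_2,\ldots,p_n$, whose total weight is $1$, to $(1,0,0)$. Again the limit is balanced and independent of the $u_i$, so $Y$ is a point.
\item If $\gamma=0$, note that every projectivity of the line $z=0$ extends to a projectivity of the plane fixing $p_1$. So $\varphi$ is constant on the fibers of the map $\M_{0,n}\to\M_{0,n-1}$ that forgets $p_1$.
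\end{itemize}
This completes the proof of Theorem \ref{thm:main}.

\subsection{Heavier conics}

Giansiracusa and Simpson also consider linearizations with $\gamma>1$, normalized by $c_1+\cdots+c_n=2$ with $0<c_i\le1$ (\cite{GS}, Remark 1.5). The discriminant $\det Q$ is an invariant of multidegree $(3,0,\ldots,0)$ that is nonzero on nonsingular conics. For sufficiently divisible $N$, multiplication by $(\det Q)^{N(\gamma-1)/3}$ turns the invariants constructed above for $(1,\vec c\,)$ into invariants for $(\gamma,\vec c\,)$. The case $\gamma=1$ of Sections \ref{sec:morphism} and \ref{sec:birational} evaluates invariants only on nonsingular conics, so it carries over. We obtain a surjection $\Mbar_{0,n}\to\Con\quotient_{(\gamma,\vec c\,)}\SL_3$ that factors through $(\PP^1)^n\quotient_{\vec c}\,\SL_2$ and is a birational contraction when $c_1,\ldots,c_n<1$.

\end{document}
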